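\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\SH}{\mathcal{SH}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sph}{sph}

\begin{document}
\title[The Yangian relations in a shuffle algebra]
{A short proof of the Yangian relations in the shuffle algebra of a quiver with symmetrizer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Yang and Zhao: for every
symmetrizable Cartan matrix, the positive part of the Yangian surjects onto the
spherical shuffle algebra of the associated quiver with symmetrizer. The original
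proof derives the Serre relation from a symmetrization identity. We replace the
identity by a degree count. Up to an explicit factor, the $N$-fold commutator in
the Serre relation is a polynomial of degree $N$ which is divisible by $\hbar^N$.
It is therefore determined by its value at one point, and there is a point at
which each of its terms vanishes.
\end{abstract}

\section{Introduction}
For a symmetrizable Kac-Moody algebra $\fg$, Yang and Zhao \cite{YZ2} study a
quiver with potential whose Jacobian algebra is a generalized preprojective
algebra in the sense of \cite{GLS}. They map its cohomological Hall algebra
(COHA) \cite{KS} to an explicit shuffle algebra. Their main theorem
\cite[Theorem~5.1]{YZ2} says that, after a sign twist, the spherical part of this
shuffle algebra is a quotient of the positive part $Y^+_\hbar(\fg)$ of the
Yangian. The symmetric case goes back to \cite[Theorem~7.1]{YZ1}, and a variant
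for the nilpotent COHA appears in \cite[Appendix~A]{COZZ}. The present paper gives
a self-contained proof of this theorem in its full generality. The statement is
Theorem~\ref{thm:main} below.

The difficulty lies in the Serre relation. In \cite{YZ2} it is reduced to
generators of degree zero by an argument from \cite[\S~10.4]{Nak}. The shuffle
products are then computed and rearranged, until the relation becomes the identity
\begin{equation}\label{eq:identity}
\sum_{p=0}^{N}(-1)^p\binom{N}{p}\sum_{\sigma\in\fS_N}\sigma\Big(
\prod_{i\le p}(\lambda_i+b)\prod_{i>p}(\lambda_i-b)
\prod_{i<j}\frac{\lambda_i-\lambda_j+c}{\lambda_i-\lambda_j}\Big)=0,
\end{equation}
where $2b=(1-N)c$. This identity is proved separately, in
\cite[Corollary~A2]{YZ1}. Likewise, the corresponding theorem of Enriquez
\cite{E} for quantum loop algebras rests on an identity of Jing \cite{J}.

Our proof uses no such identity. The key observation is that the shuffle algebra
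is commutative modulo $\hbar$, so that an $N$-fold commutator is divisible by
$\hbar^N$. After an explicit factor is removed, the commutator in the Serre
relation has degree exactly $N$, so it is a scalar multiple of $\hbar^N$. It is
also a sum indexed by the total orders on its variables. At a suitable point every
summand is zero, because a total order contains no cycle.

The ingredients are known individually. The point at which we evaluate is a
\emph{wheel} of Feigin and Odesskii \cite{FO}, see also \cite{E}. Termwise
vanishing at wheels is standard \cite[\S~1.2]{T}, as is the use of wheels together
with degree bounds. For the duality between wheels and Serre relations, see
\cite{E,Neg}. Commutativity at $\hbar=0$ is also familiar, and a finer version is
proved in \cite{JN}. Divisibility by powers of $\hbar$ occurs in the shuffle
realizations of Yangians of finite type, see for instance \cite{HT}. What we add
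is the remark that this divisibility makes a single wheel sufficient to prove the
Serre relation. We are not aware of an earlier proof along these lines.

\section{The shuffle algebra}
In this section, we recall the shuffle algebra of \cite{YZ2} and establish the two
properties of it that are needed. We work over a field $\Bbbk$ of characteristic
zero.

\subsection{The definition}
Let $A=(a_{kl})_{k,l\in I}$ be a generalized Cartan matrix, with $I$ a finite
ordered set. Let $d_k$, $k\in I$, be positive integers with $d_ka_{kl}=d_la_{lk}$.
For $k<l$, the associated quiver has $n_{kl}=|\gcd(a_{kl},a_{lk})|$ arrows from
$k$ to $l$. The torus weights of these arrows, and also those of the opposite
arrows, form the set
\[
S_{kl}=\{\,a(1-2j/n_{kl})\mid 0\le j<n_{kl}\,\},\qquad a=-d_ka_{kl},
\]
which is empty if $a_{kl}=0$. For $k\in I$ and for $k<l$, put
\[
\zeta_{kk}(z)=\frac{z+d_k\hbar}{z},\qquad
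\zeta_{kl}(z)=\prod_{m\in S_{kl}}\Big(-z+\frac{m\hbar}{2}\Big),\qquad
\zeta_{lk}(z)=\prod_{m\in S_{kl}}\Big(z-\frac{m\hbar}{2}\Big).
\]

For $v=(v^k)\in\bbN^I$, let $\Lambda_v$ be a set of variables, $v^k$ of which have
color $k$. The group $\fS_v=\prod_k\fS_{v^k}$ permutes the variables of each
color. If $\alpha,\beta$ are variables of colors $k,l$, we write
$\zeta(\alpha|\beta)=\zeta_{kl}(\alpha-\beta)$. The shuffle algebra is
\[
\SH=\bigoplus_{v\in\bbN^I}\SH_v,\qquad \SH_v=\Bbbk[\hbar][\Lambda_v]^{\fS_v},
\]
where the product of $F\in\SH_v$ and $G\in\SH_w$ is
\begin{equation}\label{eq:product}
F\star G=\sum_{\Lambda_{v+w}=\Lambda'\sqcup\Lambda''}F(\Lambda')\,G(\Lambda'')
\prod_{\alpha\in\Lambda',\ \beta\in\Lambda''}\zeta(\alpha|\beta).
\end{equation}
The sum is over the decompositions in which $\Lambda'$ has $v^k$ variables of
color $k$ for each $k$. This is the sign-twisted algebra
$\widetilde{\SH}|_{t_1=t_2=\hbar/2,\,t_3=-\hbar}$ of \cite[\S~4.2]{YZ2}.

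The right side of \eqref{eq:product} is a polynomial, by the following fact. Let
$\Delta$ be the product of the Vandermonde determinants of the colors.
\begin{equation}\label{eq:poly}
\text{If $P$ is $\fS_v$-invariant and $\Delta P$ is a polynomial, then $P$ is a polynomial.}
\end{equation}
Indeed, $\Delta P$ is alternating, hence divisible by $\Delta$. The product is
associative, since both bracketings of a triple product give the same sum over
decompositions into three parts.

Let $e_k\in\bbN^I$ be the $k$-th unit vector, so that
$\SH_{e_k}=\Bbbk[\hbar][\lambda^{(k)}]$. The constant polynomial $1\in\SH_{e_k}$
is denoted by $1_k$. The \emph{spherical subalgebra} $\SH^{\sph}$ is the
$\Bbbk[\hbar]$-subalgebra generated by all the $\SH_{e_k}$. For
$f_i\in\SH_{e_{k_i}}$, iterating \eqref{eq:product} gives
\begin{equation}\label{eq:word}
f_1\star\cdots\star f_n=\sum_{(\alpha_1,\dots,\alpha_n)}
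f_1(\alpha_1)\cdots f_n(\alpha_n)\prod_{i<j}\zeta(\alpha_i|\alpha_j),
\end{equation}
where the sum is over the orderings of the $n$ variables in which $\alpha_i$ has
color $k_i$ for all $i$.

\subsection{Commutators}
Put $b_{kl}=b_{lk}=d_ka_{kl}\hbar/2$. The factorization in the next lemma is also
used in \cite[\S~5.2]{YZ2}.

\begin{lemma}\label{lem:kernel}
For all $k,l\in I$ we have
\[
\zeta_{kl}(z)=(z+b_{kl})\,\rho_{kl}(z),\qquad
\zeta_{lk}(-z)=(z-b_{kl})\,\rho_{kl}(z),
\]
where $\rho_{kl}(z)$ is either $1/z$ or a polynomial in $z,\hbar$ not divisible by
$\hbar$.
\end{lemma}
\begin{proof}
If $k=l$ or $a_{kl}=0$, take $\rho_{kl}(z)=1/z$. Suppose that $k<l$ and
$a_{kl}\neq0$. The element $m=a$ of $S_{kl}$ contributes the factor $-(z+b_{kl})$
to $\zeta_{kl}(z)$, and the factor $-(z-b_{kl})$ to $\zeta_{lk}(-z)$. The set
$S_{kl}\setminus\{a\}$ is stable under $m\mapsto-m$, so the products of the
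remaining factors agree. This defines $\rho_{kl}$. For the pair $(l,k)$, take
$\rho_{lk}(z)=-\rho_{kl}(-z)$.
\end{proof}

\begin{lemma}\label{lem:comm}
For all $F,G\in\SH$, the commutator $[F,G]=F\star G-G\star F$ lies in $\hbar\,\SH$.
\end{lemma}
\begin{proof}
For $F\in\SH_v$ and $G\in\SH_w$, the product $G\star F$ is the sum
\eqref{eq:product} with $\zeta(\beta|\alpha)$ in place of $\zeta(\alpha|\beta)$.
By Lemma~\ref{lem:kernel}, these two functions agree at $\hbar=0$. Thus the
polynomial $[F,G]$ vanishes at $\hbar=0$.
\end{proof}

\section{Shuffle presentation of the Yangian}
\subsection{The Yangian}
Let $\fg$ be the Kac-Moody algebra of $A$. The $\Bbbk[\hbar]$-algebra
$Y^+_\hbar(\fg)$ has generators $x^+_{k,r}$, for $k\in I$ and $r\in\bbN$. Its
defining relations are
\begin{equation}\tag{Y1}\label{Y1}
[x^+_{k,r+1},x^+_{l,s}]-[x^+_{k,r},x^+_{l,s+1}]
=b_{kl}\,(x^+_{k,r}x^+_{l,s}+x^+_{l,s}x^+_{k,r})
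\end{equation}
for all $k,l$ and $r,s$, and
\begin{equation}\tag{Y2}\label{Y2}
\sum_{\sigma\in\fS_N}
[x^+_{k,r_{\sigma(1)}},[x^+_{k,r_{\sigma(2)}},\cdots[x^+_{k,r_{\sigma(N)}},x^+_{l,s}]\cdots]]=0,
\qquad N=1-a_{kl},
\end{equation}
for $k\ne l$ and all $r_1,\dots,r_N,s$. In \cite{YZ2} the relations are written
in terms of the series $\hbar\sum_r x^+_{k,r}u^{-r-1}$. The nontrivial
coefficients of those relations are \eqref{Y1} and \eqref{Y2} multiplied by powers
of $\hbar$, so they follow from the relations above.

\subsection{Main result}
\begin{theorem}[Yang--Zhao]\label{thm:main}
For every symmetrizable generalized Cartan matrix, there is a surjective
homomorphism of $\Bbbk[\hbar]$-algebras
\[
Y^+_\hbar(\fg)\to\SH^{\sph},\qquad x^+_{k,r}\mapsto(\lambda^{(k)})^r\in\SH_{e_k}.
\]
\end{theorem}

The elements $(\lambda^{(k)})^r$ generate $\SH^{\sph}$, so we only have to show
that they satisfy \eqref{Y1} and \eqref{Y2}. Fix $k,l\in I$, and write $b=b_{kl}$
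and $\rho=\rho_{kl}$.

\subsubsection{The quadratic relation}
Call the two variables of $\SH_{e_k+e_l}$ by the names $\lambda,\mu$, of colors
$k,l$ respectively. Let $\Sym$ be the sum over the group $\fS_{e_k+e_l}$, which is
trivial unless $k=l$. For $f\in\SH_{e_k}$ and $g\in\SH_{e_l}$,
Lemma~\ref{lem:kernel} gives
\begin{align*}
[f,g]&=2b\,\Sym\big(f(\lambda)g(\mu)\rho(\lambda-\mu)\big),\\
f\star g+g\star f&=2\,\Sym\big((\lambda-\mu)f(\lambda)g(\mu)\rho(\lambda-\mu)\big).
\end{align*}
Hence both sides of \eqref{Y1} are sent to
$2b\,\Sym\big((\lambda-\mu)\lambda^r\mu^s\rho(\lambda-\mu)\big)$.

\subsubsection{The Serre relation}
Now let $k\neq l$. Put $N=1-a_{kl}$ and $c=d_k\hbar$, so that $2b=(1-N)c$. The
variables of $\SH_{Ne_k+e_l}$ are $\lambda_1,\dots,\lambda_N$ of color $k$, and
$\mu$ of color $l$. Consider
\[
E=(\ad 1_k)^N(1_l)\in\SH_{Ne_k+e_l}.
\]
Expand the commutators in \eqref{Y2} into words and apply \eqref{eq:word}. After
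the sum over $\sigma$, each ordering of the variables carries the same symmetric
polynomial $\mu^s\sum_{\sigma}\prod_i\lambda_i^{r_{\sigma(i)}}$. Thus the left
side of \eqref{Y2} is sent to this polynomial times $E$. It suffices to prove that
$E=0$.

\smallskip\noindent\emph{Degree.}
By \eqref{eq:word}, $E$ is an integer linear combination of the products
$\prod_{\alpha\prec\beta}\zeta(\alpha|\beta)$, where $\prec$ runs over the total
orders on $\{\lambda_1,\dots,\lambda_N,\mu\}$. By Lemma~\ref{lem:kernel}, such a
product equals $R\,K_\prec$, where $R=\prod_i\rho(\lambda_i-\mu)$ and
\[
K_\prec=\prod_{\lambda_i\prec\lambda_j}\frac{\lambda_i-\lambda_j+c}{\lambda_i-\lambda_j}
\ \prod_{\lambda_i\prec\mu}(\lambda_i-\mu+b)
\ \prod_{\mu\prec\lambda_i}(\lambda_i-\mu-b).
\]
So $P=E/R$ is an integer linear combination of the $K_\prec$. It is symmetric in
the $\lambda_i$, hence a polynomial by \eqref{eq:poly}. Like each $K_\prec$, it is
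homogeneous of degree $N$ in $\lambda_1,\dots,\lambda_N,\mu,\hbar$.

\smallskip\noindent\emph{Divisibility.}
Lemma~\ref{lem:comm}, applied $N$ times, shows that $\hbar^N$ divides $E$. The
factor $R$ has neither a zero nor a pole along $\hbar=0$, so $\hbar^N$ divides $P$.
Comparing degrees, we get $P=\kappa\hbar^N$ with $\kappa\in\Bbbk$.

\smallskip\noindent\emph{Evaluation.}
Set $\hbar=1$, $\mu=0$ and $\lambda_i=b+(i-1)c$. The $\lambda_i$ are distinct,
with $\lambda_1=b$ and $\lambda_N=-b$. At this point $K_\prec$ has a zero factor
as soon as
\[
\mu\prec\lambda_1,\qquad\text{or}\qquad
\lambda_i\prec\lambda_{i+1}\ \text{ for some $i<N$},\qquad\text{or}\qquad
\lambda_N\prec\mu.
\]
One of these holds for every total order, since otherwise
$\mu\succ\lambda_1\succ\cdots\succ\lambda_N\succ\mu$. Therefore $\kappa=0$ and
$E=0$. This proves \eqref{Y2}, and with it Theorem~\ref{thm:main}.\qed

\begin{remark}
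The passage from \eqref{Y2} to $E$ is a form of the trick of Grojnowski and
Nakajima \cite[\S~10.4]{Nak}. In \cite[proof of Theorem~II.6.3]{DPSSV} the same
reduction is made using power sums. When $P$ is written out with $\mu=0$, the
equality $P=0$ is \eqref{eq:identity}. That identity is thus a consequence of the
proof.
\end{remark}

\begin{remark}
The first two steps apply to $(\ad 1_k)^n(1_l)$ for every $n\geq 1$. At the point
$\hbar=1$, $\mu=0$, $\lambda_i=b+(i-1)c$, only the order
$\lambda_n\prec\cdots\prec\lambda_1\prec\mu$ can contribute, and it occurs with
coefficient $1$. Reading off its value gives
\[
(\ad 1_k)^n(1_l)=n!\,(d_k\hbar)^n\,a_{kl}(a_{kl}+1)\cdots(a_{kl}+n-1)
\prod_{i=1}^n\rho_{kl}(\lambda_i-\mu).
\]
In particular, the exponent $1-a_{kl}$ cannot be lowered. We claim no novelty for
this value: as far as we recall, the appendix of \cite{YZ1} obtains an equivalent
formula by a recursion and a residue computation.
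\end{remark}

Yang and Zhao combine Theorem~\ref{thm:main} with their homomorphism from the COHA
to the shuffle algebra \cite[Theorem~3.2]{YZ2}. They conclude that
$Y^+_\hbar(\fg)$ surjects onto the spherical part of the sign-twisted COHA modulo
torsion. That homomorphism is a separate geometric result, which is neither used
nor reproved here. We also do not address the injectivity of the map in
Theorem~\ref{thm:main}, which is not asserted by the theorem of \cite{YZ2}.

\end{document}
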